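\documentclass[12pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb,bm,mathrsfs}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\bm{\varepsilon}_d}
\newcommand{\bt}{\bm{\theta}_d}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cd}{\mathfrak{c}_d}
\newcommand{\Pb}{\overline{\Phi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title{Consistency sets of $p$-norm based tests:\\ short proofs by comparison with the null statistic}
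\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kock and Preinerstorfer determined the alternatives against which a $p$-norm based test is consistent in a high-dimensional sequence model. They deduced that these consistency sets grow with $p\in(0,\infty)$, and that one test dominates all $p$-norm based tests. We give a short proof of their characterization. It subtracts from the test statistic its value at the same errors without the signal, and shows by dominated convergence that the difference is essentially deterministic. The only limit theorem needed is the central limit theorem for i.i.d.\ variables. All $p\in(0,\infty)$ and all alternatives are treated at once, and the non-Gaussian version of the theorem is obtained with $2p$ moments in place of $2\lceil 2p\rceil$. We also give short proofs for the supremum norm and for the domination theorem, where Markov's inequality replaces a stable limit theorem.
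\end{abstract}

\section{Introduction}

When many means are tested at once, the choice of the norm that aggregates the observations decides which departures from the null can be detected. Classical sufficient conditions for the consistency of $p$-norm based tests are collected in \cite{IS}, and \cite{Pin} studied their asymptotic efficiency. Since different norms detect different signals, \cite{FLY} and \cite{Xu} proposed to combine several of them. A complete description of the consistency properties was given by \cite{KP}, henceforth KP. Their main result (Theorem~3.1, with the non-Gaussian version Theorem~D.4) is a necessary and sufficient condition for the consistency of the $p$-norm based test, $p\in(0,\infty)$. It is the basis of their monotonicity and domination theorems, and it has been carried over to tests of many moment equalities in \cite{KP2}.

The condition is simple, but its proof takes some work. KP estimate the mean of a shifted absolute power by differentiating twice under an integral sign, for which they construct a majorant (Lemma~D.1). They then develop expansions to bound its second and fourth central moments (Lemma~D.2), and verify Lyapunov's condition along local alternatives (Lemma~D.3). For Gaussian errors, \cite{Pin} likewise works with the distribution of the statistic under the alternative, using the Berry--Esseen bound and criteria for convergence to infinitely divisible laws. To dominate the supremum-norm based test, KP further invoke the stable limit theorems of \cite{Bog}. Two questions suggest themselves:
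\begin{itemize}
\item Is any distribution theory under the alternative needed for the characterization?
\item Is any limit law for norms with growing exponent needed for the domination theorem?
\end{itemize}
The answer to both is no.

\subsection{Contributions}

\begin{itemize}
\item \emph{Characterization}: We derive KP's main theorem from two short lemmas about a single coordinate. One follows from Bernoulli's inequality and the other from dominated convergence. There are no moment expansions, no fourth moments, no triangular-array limit theorem and no case distinctions in $p$. The assumptions are weaker than those of KP's Theorem~D.4, and the proof yields the power function uniformly over all alternatives. For $p=\infty$ we obtain both of KP's criteria from one comparison of sums.
\item \emph{Domination}: We prove both parts of KP's domination theorem. The step that relied on stable laws becomes one application of Markov's inequality. This remains so for non-Gaussian errors, see Appendix~\ref{app:B}.
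\end{itemize}

Several ideas come from earlier work. Deducing a power formula from the null limit, by coupling the statistic under the null and under the alternative, is the method of \cite{HSS} and \cite{HJS}. The latter control the coupled difference by the Gaussian Poincar\'e inequality. That tool is not available for general errors, nor for $p\le 1/2$, where the gradient of $\|\cdot\|_p^p$ is not square integrable. Our observation is that no quantitative bound is required here. For Gaussian errors, the power formula at local alternatives is due to \cite{Pin}, and estimates like Lemma~\ref{lem:mean} go back to \cite{IS} and \cite{Pin}. Our proof of that lemma starts from Khinchine's representation of a unimodal law as a mixture of uniform laws \citep[Section~V.9]{Fel}. Truncation is a familiar device for Gaussian $p$-norms with $p$ of order $\log d$, cf.~\cite{LT}. The dominating test, and the deduction of monotonicity and domination from the characterization, are KP's. No result of any of these papers is used in the proofs.

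\section{Framework}

\subsection{Model and assumptions}

The observation is $\bt+\be$, where $\bt=(\theta_{1,d},\dots,\theta_{d,d})\in\R^d$ is unknown and $\be=(\eps_1,\dots,\eps_d)$ consists of i.i.d.\ copies of a random variable $\eps$. The null hypothesis is $\bt=\bm 0$. The case of main interest is that of standard normal errors, but for finite $p$ the following condition suffices.

\begin{assumption}\label{ass}
The error $\eps$ has an even, continuously differentiable density $f$ that is non-increasing on $[0,\infty)$.
\end{assumption}

This is KP's Assumption~D.1 without their requirement that $f'$ be eventually monotone. We write $\phi$ and $\Phi$ for the standard normal density and cdf, and $\Pb=1-\Phi$. The relation $A\asymp B$ means that $C^{-1}B\le A\le CB$ for a constant $C\in(0,\infty)$.

\subsection{Tests and consistency sets}

We use KP's notation. A sequence of tests $\varphi_d:\R^d\to[0,1]$ belongs to $\T_\alpha$ if $\E\varphi_d(\be)\to\alpha$, and $\alpha$ is then its \emph{asymptotic size}. Its \emph{consistency set} $\Cs(\varphi_d)$ consists of the arrays $\bm\vartheta=\{\bt:d\in\N\}$ for which $\E\varphi_d(\bt+\be)\to1$. Let $\|\bm x\|_p=(\sum_i|x_i|^p)^{1/p}$ for $p\in(0,\infty)$ and $\|\bm x\|_\infty=\max_i|x_i|$. The \emph{$p$-norm based test} $\{p,\kappa_d\}$ rejects when $\|\bt+\be\|_p\ge\kappa_d$.

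\section{Consistency sets of $p$-norm based tests}

\subsection{Case $p\in(0,\infty)$}

Let $g_p(s)=s^2$ for $|s|\le1$ and $g_p(s)=|s|^p$ for $|s|>1$. Put $\mu_p=\E|\eps|^p$, $\sigma_p^2=\Var|\eps|^p$, and
\[
\delta_p(s)=\E|s+\eps|^p-\mu_p,\qquad
b_d(\bt)=\frac{1}{\sigma_p\sqrt d}\sum_{i=1}^d\delta_p(\theta_{i,d}).
\]
The main theorem reads as follows.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds, that $p\in(0,\infty)$, and that $\E|\eps|^{2p}<\infty$. Let $\{p,\kappa_d\}\in\T_\alpha$ with $\alpha\in(0,1)$. Then
\begin{equation}\label{eq:char}
\bm\vartheta\in\Cs(\{p,\kappa_d\})\quad\Longleftrightarrow\quad
\gamma_d:=\frac1{\sqrt d}\sum_{i=1}^d g_p(\theta_{i,d})\to\infty,
\end{equation}
and the power against $\bm\vartheta$ tends to $\alpha$ if and only if $\gamma_d\to0$. Moreover, with $z=\Phi^{-1}(1-\alpha)$,
\begin{equation}\label{eq:power}
\sup_{\bt\in\R^d}\Big|\P\big(\|\bt+\be\|_p\ge\kappa_d\big)-\Phi\big(b_d(\bt)-z\big)\Big|\to0.
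\end{equation}
\end{theorem}

For standard normal errors the assumptions hold for every $p$, and \eqref{eq:char} is KP's Theorem~3.1. Their Theorem~D.4 is contained as well, since it requires $\E|\eps|^{2\lceil2p\rceil}<\infty$. Our moment condition only asks that $\sigma_p$ be finite.

The proof, given in Appendix~\ref{app:main}, rests on the identity
\[
\|\bt+\be\|_p^p=\|\be\|_p^p+\sum_{i=1}^d\big(|\theta_{i,d}+\eps_i|^p-|\eps_i|^p\big).
\]
The first term on the right is an i.i.d.\ sum, with fluctuations of order $\sqrt d$. In the second, a summand with small $|\theta_{i,d}|$ has small variance, and a summand with large $|\theta_{i,d}|$ has small variance relative to its squared mean. For the remaining summands the variance is at most a multiple of the mean. Consequently the second term can be replaced by its expectation, whatever the alternative.

Monotonicity (KP's Theorems~3.3 and~D.5) follows at once.

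\begin{corollary}\label{cor:mono}
Suppose that Assumption~\ref{ass} holds, that $0<p<q<\infty$, and that $\E|\eps|^{2q}<\infty$. If $\{p,\kappa_d\}$ and $\{q,\kappa_d'\}$ have asymptotic sizes in $(0,1)$, then $\Cs(\{p,\kappa_d\})\subsetneq\Cs(\{q,\kappa_d'\})$.
\end{corollary}

Indeed, $g_p\le g_q$, and $\bt=(d^{1/(2p)},0,\dots,0)$ satisfies the criterion in \eqref{eq:char} for $q$ but not for $p$.

\subsection{Case $p=\infty$}

In this subsection the errors are standard normal. For $d\ge2$, let
\[
\cd=\sqrt{2\log d}-\frac{\log\log d}{2\sqrt{2\log d}}.
\]

\begin{theorem}\label{thm:sup}
Let $g:\R\to(0,\infty)$ satisfy $g(x)\to\infty$ as $x\to-\infty$, and $g\asymp\Pb$ on $[-L,\infty)$ for each $L>0$. If $\{\infty,\kappa_d\}$ has asymptotic size in $(0,1)$, then
\[
\bm\vartheta\in\Cs(\{\infty,\kappa_d\})\quad\Longleftrightarrow\quad
\sum_{i=1}^d g(\cd-|\theta_{i,d}|)\to\infty.
\]
\end{theorem}

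One may take $g=\Pb/\Phi$. One may also take $g(x)=e^{-x^2/2}/x$ for $x\ge1$ and, for $x<1$, any positive continuous function on $\R$ that diverges at $-\infty$. These two choices give the two criteria in KP's Theorem~3.5. In particular, all supremum-norm based tests with asymptotic size in $(0,1)$ have the same consistency set, which we denote by $\Cs_\infty$. The next statement is KP's Theorem~3.7.

\begin{theorem}\label{thm:grow}
If $\liminf_{d\to\infty} p_d/\log d>2$ and $\{p_d,\kappa_d\}\in\T_\alpha$ with $\alpha\in(0,1)$, then $\Cs_\infty\subseteq\Cs(\{p_d,\kappa_d\})$.
\end{theorem}

\section{A test that dominates all $p$-norm based tests}\label{sec:dom}

We recall KP's construction, working under Assumption~\ref{ass}. Fix $\alpha\in(0,1)$, exponents $0<p_1<p_2<\cdots$ tending to infinity, and positive integers $m_d\uparrow\infty$. Take weights $\alpha_{j,d}>0$ with $\sum_{j=1}^{m_d}\alpha_{j,d}=\alpha$. Suppose that, as $d\to\infty$, the weight $\alpha_{j,d}$ has a positive limit for infinitely many $j$, and that $\alpha_{m_d,d}$ has a positive limit. Choose $\kappa_{j,d}>0$ with $\P(\|\be\|_{p_j}\ge\kappa_{j,d})=\alpha_{j,d}$, and $c_d\in(0,1]$ such that
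\[
\psi_d=\mathbf 1\Big\{\max_{j\le m_d}\|\cdot\|_{p_j}/\kappa_{j,d}\ge c_d\Big\}
\]
has size exactly $\alpha$. These choices are possible because each statistic involved is almost surely positive and has a continuous cdf, and because $c_d=1$ gives size at most $\alpha$ by the union bound.

\begin{theorem}\label{thm:dom}
Suppose that Assumption~\ref{ass} holds and that all moments of $\eps$ are finite.
\begin{enumerate}
\item For every $p\in(0,\infty)$ and every test $\{p,\kappa_d\}$ with asymptotic size in $(0,1)$, we have $\Cs(\{p,\kappa_d\})\subseteq\Cs(\psi_d)$.
\item If $\eps$ is standard normal and $\liminf_{d\to\infty} p_{m_d}/\log d>2$, then also $\Cs_\infty\subseteq\Cs(\psi_d)$.
\end{enumerate}
\end{theorem}

This contains KP's Theorem~5.1. The non-Gaussian counterpart of Part~2 is proved in Appendix~\ref{app:B}.

\section{Conclusion}

For finite $p$, a signal acts on the statistic $\|\cdot\|_p^p$ as a deterministic shift, up to a negligible error, and the shift is comparable to $\sum_i g_p(\theta_{i,d})$. The first fact needs only $2p$ moments. The shape of the error density enters only through the second. Together with the central limit theorem under the null and elementary tail bounds, they give KP's characterization, monotonicity and domination theorems.

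\appendix

\section{Proofs of the results in the main text}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

The assumptions of the theorem are in force, and constants may depend on $p$ and $f$. The two lemmas concern the mean $\delta_p(s)$ and the variance $v(s)$ of $|s+\eps|^p-|\eps|^p$.

\begin{lemma}\label{lem:mean}
We have $\delta_p\asymp g_p$ on $\R$.
\end{lemma}

\begin{proof}
Both functions are even, so let $s\ge0$. Put $w=-f'$, which is non-negative on $[0,\infty)$. Since $f(x)=\int_{|x|}^\infty w(r)\,dr$, Tonelli's theorem gives
\begin{equation}\label{eq:mix}
\E|s+\eps|^p=\int_0^\infty\Big(\int_{s-r}^{s+r}|x|^p\,dx\Big)w(r)\,dr.
\end{equation}
The inner integral has derivative $(r+s)^p-|r-s|^p\ge0$ in $s$. Hence
\[
\delta_p(s)=\int_0^s\int_0^\infty\big[(r+t)^p-|r-t|^p\big]w(r)\,dr\,dt.
\]
Let $u=4rt/(r+t)^2\in(0,1]$. By Bernoulli's inequality, $1-(1-u)^{p/2}$ lies between $u$ and $pu/2$, so that
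\[
(r+t)^p-|r-t|^p=(r+t)^p\big[1-(1-u)^{p/2}\big]\asymp rt(r+t)^{p-2}.
\]
As $(r+t)/(1+t)$ lies between $1$ and $r$, the last expression is $t(1+t)^{p-2}$ times a factor between $r$ and $r^{p-1}$. The integrals of $\min(r,r^{p-1})w(r)$ and $\max(r,r^{p-1})w(r)$ over $(0,\infty)$ are positive, as $w\not\equiv0$. They are finite, as $w$ is bounded near $0$ and $\int_0^\infty r^{p+1}w(r)\,dr<\infty$ by \eqref{eq:mix} at $s=0$. Therefore
\[
\delta_p(s)\asymp\int_0^s t(1+t)^{p-2}\,dt\asymp g_p(s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:var}
For every $\eta>0$ there is a $C_\eta<\infty$ such that $v\le\eta(1+g_p^2)+C_\eta g_p$ on $\R$.
\end{lemma}

\begin{proof}
Since $\E|\eps|^{2p}<\infty$, dominated convergence shows that $v$ is continuous and that
\[
v(s)/|s|^{2p}=\Var\big(|1+\eps/s|^p-|\eps/s|^p\big)\to0\quad\text{as }|s|\to\infty.
\]
Also $v(0)=0$. Thus the set on which $v\ge\eta(1+g_p^2)$ is compact and does not contain $0$, and $v/g_p$ is bounded on it.
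\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an array $\bm\vartheta$ and write $b_d=b_d(\bt)$. By Lemma~\ref{lem:mean}, $b_d\asymp\gamma_d$. Define $R_d$ by
\[
\frac{\|\bt+\be\|_p^p-d\mu_p}{\sigma_p\sqrt d}=W_d+b_d+R_d,\qquad
W_d=\frac{\|\be\|_p^p-d\mu_p}{\sigma_p\sqrt d}.
\]
By the central limit theorem, $W_d$ is asymptotically standard normal. As the asymptotic size is $\alpha\in(0,1)$, eventually $\kappa_d>0$, and $z_d:=(\kappa_d^p-d\mu_p)/(\sigma_p\sqrt d)\to z$. The remainder $R_d$ has mean zero. By independence, Lemma~\ref{lem:var}, and $\sum_i g_p(\theta_{i,d})^2\le d\gamma_d^2$,
\[
\sigma_p^2\,\E R_d^2=\frac1d\sum_{i=1}^d v(\theta_{i,d})
\le\eta(1+\gamma_d^2)+\frac{C_\eta\gamma_d}{\sqrt d}
\le\Big(\eta+\frac{C_\eta}{\sqrt d}\Big)(1+\gamma_d^2).
\]
Since $\eta$ is arbitrary, $R_d/(1+b_d)\to0$ in probability.

The power of the test is $\P(W_d+b_d+R_d\ge z_d)$. Consider a subsequence along which $b_d\to b\in[0,\infty]$. If $b<\infty$, the power tends to $\Phi(b-z)$ by Slutsky's lemma. If $b=\infty$, it tends to $1$, because $(W_d+R_d-z_d)/b_d\to0$ in probability. Hence the power differs from $\Phi(b_d-z)$ by $o(1)$ along the whole sequence. The array was arbitrary, so \eqref{eq:power} holds. Finally, $\Phi(b_d-z)$ tends to $1$ if and only if $b_d\to\infty$, and to $\alpha$ if and only if $b_d\to0$. Since $b_d\asymp\gamma_d$, the proof is complete.
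\end{proof}

\subsection{Proofs for the supremum norm}

We use the standard facts that $\Pb(x)\le\phi(x)/x$ for $x>0$, and that $\Pb(x)\sim\phi(x)/x$ as $x\to\infty$. For fixed $u\in\R$, let $t_d(u)=\cd+u/\cd$. Then $t_d(u)^2/2=\log d-\frac12\log\log d+u+o(1)$, whence
\begin{equation}\label{eq:td}
2d\,\Pb(t_d(u))\sim\frac{2d\,\phi(t_d(u))}{t_d(u)}\to\frac{e^{-u}}{\sqrt\pi}.
\end{equation}
By independence, $\{\infty,t_d(u)\}$ has asymptotic size $1-\exp(-e^{-u}/\sqrt\pi)$.

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
Comparing sizes shows that $t_d(-u)\le\kappa_d\le t_d(u)$ eventually, for $u$ large enough. Thus $\tau_d:=\kappa_d-\cd=O(1/\cd)$. Since $|(\log\Pb)'(x)|=\phi(x)/\Pb(x)\le C(1+\max(x,0))$ on $\R$, it follows that
\[
\Pb(x+\tau_d)\asymp\Pb(x)\quad\text{uniformly in $x\le\cd$ and large $d$}.
\]
Write $x_i=\cd-|\theta_{i,d}|$ and
\[
q_i=\P(|\theta_{i,d}+\eps|\ge\kappa_d)=\Pb(x_i+\tau_d)+\Pb(\kappa_d+|\theta_{i,d}|).
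\]
The last term is at most the one before it, so $q_i\asymp\Pb(x_i)$. The acceptance probability is $\prod_i(1-q_i)$. We must therefore show that $\sum_i-\log(1-q_i)$ diverges if and only if $\sum_i g(x_i)$ does.

Passing to subsequences, we may assume that $\min_i x_i$ either tends to $-\infty$ or stays above some $-L$. In the first case both sums diverge, as $1-q_i\le\Phi(x_i+\tau_d)$. In the second case $1-q_i\ge\Phi(-L+\tau_d)-\Pb(\kappa_d)\to\Phi(-L)>0$. So, uniformly in $i$ and large $d$,
\[
-\log(1-q_i)\asymp q_i\asymp\Pb(x_i)\asymp g(x_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grow}]
Let $0<t<\sqrt{p+1}$. Integrating $(x^{p+1}\phi(x))'=(p+1-x^2)x^p\phi(x)$ over $[0,t]$ gives $\int_0^t x^p\phi(x)\,dx\le t^{p+1}\phi(t)/(p+1-t^2)$. If $\|\be\|_p\ge t$, then $\sum_i\min(1,|\eps_i/t|^p)\ge1$. By Markov's inequality,
\[
\P(\|\be\|_p\ge t)\le2d\,\Pb(t)+\frac{2d\,t\,\phi(t)}{p+1-t^2}
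\le\frac{2d\,\phi(t)}{t}\cdot\frac{1}{1-t^2/(p+1)}.
\]
Take $p=p_d$ and $t=t_d(u)$, and let $a=\limsup_d 2\log d/p_d<1$. By \eqref{eq:td}, the limit superior of the bound is at most $e^{-u}/((1-a)\sqrt\pi)$, which is less than $\alpha$ for large $u$. For such $u$ we thus have $\kappa_d\le t_d(u)$ eventually. Since $\|\cdot\|_{p_d}\ge\|\cdot\|_\infty$, the test $\{p_d,\kappa_d\}$ then rejects whenever $\{\infty,t_d(u)\}$ does, and the latter has consistency set $\Cs_\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dom}}

Since $c_d\le1$, the test $\psi_d$ rejects whenever $\{p_j,\kappa_{j,d}\}$ does for some $j\le m_d$. For Part~1, fix $j$ such that $p_j>p$ and $\lim_d\alpha_{j,d}>0$. Eventually $j\le m_d$, so Corollary~\ref{cor:mono} gives
\[
\Cs(\{p,\kappa_d\})\subseteq\Cs(\{p_j,\kappa_{j,d}\})\subseteq\Cs(\psi_d).
\]
For Part~2, apply Theorem~\ref{thm:grow} to $\{p_{m_d},\kappa_{m_d,d}\}$, whose asymptotic size lies in $(0,\alpha]$.\qed

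\section{Growing exponents without Gaussianity}\label{app:B}

The argument for Theorem~\ref{thm:grow} extends to other tails. Let $h(x)=-\log\P(|\eps|\ge x)$ and $\rho>0$. We suppose that $h$ is finite, that it is continuous for large $x$, and that $h(x)/x^{\rho'}$ is eventually non-increasing for every $\rho'>\rho$. These properties follow from the normalized regular variation imposed in KP's Assumption~D.4.

\begin{proposition}\label{prop:B}
Let $\liminf_{d\to\infty} p_d/\log d>\rho$, and let $\{p_d,\kappa_d\}\in\T_\alpha$ with $\alpha\in(0,1)$. Then there are $\alpha^*\in(0,\alpha]$ and $\{\infty,t_d\}\in\T_{\alpha^*}$ such that $\Cs(\{\infty,t_d\})\subseteq\Cs(\{p_d,\kappa_d\})$. If $p_d/\log d\to\infty$, one can take $\alpha^*=\alpha$.
\end{proposition}

\begin{proof}
Choose $\rho'>\rho$ with $a:=\limsup_d\rho'\log d/p_d<1$, and $x_0>0$ beyond which $h(x)/x^{\rho'}$ is non-increasing. For $x_0\le x\le t$,
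\[
h(t)-h(x)\le h(t)\big(1-(x/t)^{\rho'}\big)\le\rho'h(t)\log(t/x).
\]
Fix $\lambda>0$. For large $d$ choose $t_d$ with $de^{-h(t_d)}=\lambda$. Then $t_d\to\infty$, the test $\{\infty,t_d\}$ has asymptotic size $1-e^{-\lambda}$, and $a_d:=\rho'h(t_d)/p_d$ has limit superior $a$. Splitting the following integral at $y=(x_0/t_d)^{p_d}$ and using the last display above that point, we get
\begin{align*}
d\,\E\min(1,|\eps/t_d|^{p_d})&=d\int_0^1\P\big(|\eps|\ge t_d\,y^{1/p_d}\big)\,dy\\
&\le d(x_0/t_d)^{p_d}+\lambda\int_0^1y^{-a_d}\,dy=o(1)+\frac{\lambda}{1-a_d}.
\end{align*}
The event $|\eps|\ge t_d$ contributes exactly $\lambda$ to the left side. Markov's inequality for the sum $\sum_i|\eps_i/t_d|^{p_d}\mathbf 1\{|\eps_i|<t_d\}$ thus gives $\P(\|\be\|_{p_d}\ge t_d>\|\be\|_\infty)\le o(1)+\lambda a_d/(1-a_d)$. Hence
\[
\limsup_{d\to\infty}\P(\|\be\|_{p_d}\ge t_d)\le1-e^{-\lambda}+\frac{\lambda a}{1-a}.
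\]
Whenever the right side is less than $\alpha$, we have $\kappa_d\le t_d$ eventually. Taking $\lambda$ small proves the first claim, since $\|\cdot\|_{p_d}\ge\|\cdot\|_\infty$.

If $p_d/\log d\to\infty$, then $a=0$ and we can let $1-e^{-\lambda}\uparrow\alpha$. This gives $\liminf_d\P(\|\be\|_\infty\ge\kappa_d)\ge\alpha$, while the limit superior is at most $\alpha$ because $\|\cdot\|_\infty\le\|\cdot\|_{p_d}$. So $\{\infty,\kappa_d\}$ itself has the required properties.
\end{proof}

Proposition~\ref{prop:B} implies KP's Proposition~D.7. Applied to the component $\{p_{m_d},\kappa_{m_d,d}\}$ of $\psi_d$, it gives Part~2 of their non-Gaussian domination result, Theorem~D.9. Part~1 of that result is contained in Theorem~\ref{thm:dom}.

\end{document}
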